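# Extensive large deviations of the Lyapunov spectrum beyond the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this Letter we prove, for three classes of lattice systems, that the large deviation function of the finite-time Lyapunov spectrum is proportional to the number of sites. No Gaussian approximation is made. For (i) products of random band matrices and (ii) generic coupled maps with arbitrarily weak noise, the result holds in any dimension and at any coupling, for all positive and a finite range of negative values of the conjugate parameters. For (iii) deterministic expanding chains with positive couplings, the whole spectrum obeys a full large deviation principle. We also bound the diffusion matrix and explain why its leading eigenvalue can survive the thermodynamic limit.

***Introduction –*** Space-time chaos can be called extensive in two senses. The first concerns typical orbits: the Lyapunov spectrum should approach a limit shape as the number $N$ of sites grows [1]. The second concerns atypical ones. If the finite-time Lyapunov exponents (FTLEs) measured over a time $\tau$ obey

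$$P(\boldsymbol\lambda,\tau)\sim e^{-\tau S(\boldsymbol\lambda)},\tag{1}$$

then $S$ should be proportional to $N$, like a thermodynamic potential.

The second property was proposed by Kuptsov and Politi [2]. They replaced $S$ by a quadratic form and measured its inverse, the diffusion matrix $\mathbf D$, in three chains. Later work related the diagonal of $\mathbf D$ to roughening exponents [3] and sampled non-Gaussian fluctuations numerically [4].

The closest rigorous results stop short of this question. Sert proved Eq. (1) for Zariski-dense products of independent matrices of fixed size [5]. Bardet and Ben Arous proved a space-time large deviation principle for empirical measures of weakly coupled circle maps [6], but FTLEs are not averages of local observables. Binder, Goldstein and Voda bounded the fluctuations of determinants on Anderson strips [7], without a limiting rate function. We know of no earlier proof that $S/N$ converges.

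Here we give one. The strategy is the classical one of assembling a large system from independent cells [8]. The difficulty is that tangent volumes are sums of terms of both signs, and that perturbations flow between cells. We attach to each cell a small amount of boundary data that controls its contribution from above and from below. Cells with the same data can then be glued.

***Theory –*** Consider the periodic lattice $\mathbb Z_L^d$, with $N=L^d$, and a finite set $R\subset\mathbb Z^d$ containing $0$ and the $2d$ unit vectors. The local states $x_n(t)$ lie in a probability space with measure $\mu$. The tangent space has dimension $K=mN$. The only nonzero blocks of the Jacobian are

$$J_{n+j,n}(t)=A_j(x_n(t)),\qquad j\in R,$$

where the $A_j$ are bounded $m\times m$ matrices. Let $\Lambda_1\ge\dots\ge\Lambda_K$ be the logarithms of the singular values of $M=J(\tau)\cdots J(1)$. The FTLEs are $\Lambda_i/\tau$, and we work with the partial sums

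$$F_k=\Lambda_1+\dots+\Lambda_k=\ln\|\wedge^kM\|.\tag{2}$$

Constants $C,c>0$ never depend on the size of the system, on $\tau$, or on the sets of sites considered. In particular, $\Lambda_i\le C\tau$.

Each space-time site $(n,t)$ carries $m$ *vertices*. Each entry of $A_j(x_n(t))$ is the weight of an *arc* from a vertex of $(n,t)$ to one of $(n+j,t+1)$. By the Cauchy–Binet formula, a $k\times k$ minor of $M$ is a signed sum over families of $k$ vertex-disjoint paths.

Given a set $Z$ of sites, called *free*, freeze all other states. Call the arcs leaving $Z$ *wires*, and regard their weights as independent indeterminates. Then $\wedge^kM$ is a polynomial, affine in each wire. Let $U_k^Z$ be the logarithm of the largest norm of its coefficients. Clearly

$$F_k\le U_k^Z+C|Z|.\tag{3}$$

We make two assumptions, which are verified for specific models below.

**(A1)** Given the past, the $x_n(t)$ are independent, with a common transition density $\pi(x_n(t)\mid x_{n-j}(t-1),\,j\in R)$ lying between $\kappa^{-1}$ and $\kappa$. The initial state $x(0)$ is fixed and arbitrary.

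**(A2)** There is $\alpha\in(0,\infty]$ such that, for each $0<\beta<\alpha$,

$$\int e^{\beta(U_k^Z-F_k)}\,d\mu^Z\le e^{C|Z|}\tag{4}$$

for all $Z$, all frozen states and all odd $k<K$.

Thus (A2) says that strong cancellations are unlikely. Odd $k$ will be convenient for chains with positive couplings.

Fix any $0<\rho_1<\dots<\rho_r<1$, and let $k_a$ be the least odd integer exceeding $\rho_aK$. Put $F=(F_{k_a})_{a\le r}$ and $Y=F/N\tau$. The vector $Y$ specifies the mean FTLE in each of $r$ bands, which may be as narrow as we wish. Define

$$\psi_{L,\tau}(q)=\frac1{N\tau}\ln\mathbb E\,e^{q\cdot F},\qquad q\in\Omega=\Big\{q\in\mathbb R^r:\sum_a\max(-q_a,0)<\alpha\Big\}.\tag{5}$$

From now on, constants may depend on $q$ and on the $\rho_a$.

**Theorem 1.** *Assume (A1) and (A2).*

*(a) For $q\in\Omega$, the limits $\psi_L=\lim_\tau\psi_{L,\tau}$ and $\psi=\lim_L\psi_L$ exist, are finite and do not depend on $x(0)$. Moreover,*

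$$|\psi_{L,\tau}-\psi_L|\le CL/\tau,\qquad \psi_L\le\psi+C(\ln L)/L.\tag{6}$$

*(b) Put $s(y)=\sup_{q\in\Omega}[q\cdot y-\psi(q)]$, and let $L\to\infty$ with $\tau/L\to\infty$. Then $Y$ satisfies the large deviation upper bound with speed $N\tau$ and rate $s$. If $y$ is a subgradient of $\psi$ at some $q\in\Omega$, then*

$$\lim_{\varepsilon\to0}\,\lim\,\frac1{N\tau}\ln P(|Y-y|<\varepsilon)=-s(y),\tag{7}$$

*where the inner limit may be upper or lower. If $\alpha=\infty$, the full large deviation principle holds.*

Equation (7) states that $S=Ns+o(N)$. It covers the order of limits used in [2], with $\tau\to\infty$ first, and it allows phase transitions.

*Elementary estimates.* If all sites are free, the straight paths give $U_k^Z\ge0$. Hence

$$\mathbb E\,e^{-\beta F_k}\le e^{CN\tau},\qquad|\psi_{L,\tau}(q)|\le C.\tag{8}$$

For any $Z$ and $q\in\Omega$ we also have

$$\int F_{k}\,d\mu^Z=U^Z_{k}+O(|Z|),\qquad\ln\int e^{q\cdot F}d\mu^Z=q\cdot U^Z+O(|Z|).\tag{9}$$

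The first relation follows from (3), (4) and Jensen's inequality. In the second, the lower bound is again Jensen's inequality. The upper bound uses (3) for the positive $q_a$, and (4) with Hölder's inequality for the negative ones.

The next lemma is the source of (4) for signed Jacobians. It plays the role of the Cartan estimates in [7].

**Lemma 1.** *Suppose that finitely many functions $\varphi_i$ satisfy, for all $c\ne0$,*

$$\int\Big|\sum_ic_i\varphi_i\Big|^{-\beta}d\mu\le C_0\big(\max_i|c_i|\big)^{-\beta}.\tag{10}$$

*Then any vector-valued $P=\sum c_{i_1\dots i_n}\varphi_{i_1}(x_1)\cdots\varphi_{i_n}(x_n)$ satisfies $\int\|P\|^{-\beta}d\mu^n\le C_0^n(\max\|c\|)^{-\beta}$.*

*Proof.* Apply a unit functional that attains the norm of the largest coefficient. Integrate over $x_1$ using (10), retain the index $i_1$ of that coefficient, and iterate. ∎

For a bounded real variable $y$ with bounded density, the pair $\{1,y\}$ satisfies (10) for every $\beta<1$.

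*Gluing in time.* Any permutation of the vertices of a grid of size $L\times\dots\times L\times m$ can be realized by $t_L=O(L)$ rounds of disjoint nearest-neighbour swaps [9]. Therefore any $k$ vertices can be joined to any other $k$ vertices by disjoint paths of duration $t_L$. We call this *routing*.

Split the time interval into a fixed number of segments of lengths $\tau_i$, separated by layers of $t_L$ steps. Let $F^{(i)}$ refer to the $i$th segment, and let $Z$ be the union of the layers.

By routing, the nonzero coefficients of the $k$th exterior power of one layer are, up to sign, all the matrix units. Choosing them to select the largest minors of the segments gives $U_k^Z=\sum_iF_k^{(i)}+O(N)$. The transition densities that involve $Z$ contribute a factor $e^{O(NL)}$. Hence, by (9),

$$\ln\mathbb E\,e^{q^{(0)}\cdot F+\sum_iq^{(i)}\cdot F^{(i)}}=\sum_iN\tau_i\,\psi_{L,\tau_i}(q^{(0)}+q^{(i)})+O(NL),\tag{11}$$

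provided that $q^{(0)}$ and all $q^{(0)}+q^{(i)}$ lie in $\Omega$.

Take two segments and $q^{(1)}=q^{(2)}=0$. Then $N\tau\psi_{L,\tau}$, as a function of $\tau+t_L$, is additive up to $O(NL)$. Fekete's lemma gives $\psi_L$ and the first bound in (6). A change of $x(0)$ changes expectations by at most a factor $\kappa^{2N}$.

*Gluing in space.* We need two lemmas. The first shows that principal minors control all minors after a diagonal change of basis. Its cycle estimate is a variant of Rump's [10]. We write $\gamma(S)=\sum_{e\in S}\gamma_e$.

**Lemma 2.** *Let $G$ be a real $n\times n$ matrix, $n\ge2$. Let $p$ be the largest modulus of a principal minor, and let $e^b$ bound the moduli of all minors, the empty minor $1$ being included in both cases. There are integers $0\le\gamma_e\le nb$ such that, whenever $|O|=|I|$,*

$$|\det G_{OI}|\le p\,n^{Cn}e^{\gamma(I)-\gamma(O)}.$$

*Proof.* Let $p$ be attained on $S$. In the graph $\{(u,Gu)\}$, exchange the input and output coordinates belonging to $S$. The result is the graph of a matrix $G'$, the principal pivot transform of $G$. Comparing Plücker coordinates, the minors of $G'$ are those of $G$ divided by $\pm p$, and principal minors correspond to principal minors. The transform commutes with diagonal similarities. So it suffices to find a diagonal similarity that makes all entries of $G'$ of size $O(n^2)$.

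Consider a simple cycle of length $j$ on which the moduli of the entries of $G'$ have geometric mean $\zeta>0$. Let $B$ be the principal submatrix on its indices, conjugated diagonally so that each cycle entry has modulus $\zeta$. For $u$ uniform in $[1,2]^j$, each event $|(Bu)_e|<\zeta/4j$ has probability at most $1/2j$. Hence some $u$ avoids all of them.

The diagonal matrix $\Delta$ with entries $u_e/(Bu)_e$ then satisfies $\det(1-\Delta B)=0$ and $\|\Delta\|\le8j/\zeta$. The principal minors of $B$ have modulus at most one, so expanding the determinant gives $(1+8j/\zeta)^j\ge2$. Thus $\zeta\le12n^2$.

The weights $\ln(|G'_{ee'}|/12n^2)$ therefore have no cycle of positive sum. Let $\gamma_{e}$ be the integer part of the largest weight of a path ending at $e$, the empty path being allowed. Then $0\le\gamma_e\le nb$ and $e^{\gamma_e-\gamma_{e'}}|G'_{ee'}|\le33n^2$. ∎

The second lemma fits a periodic pattern into a lattice of incommensurate size. It serves the same purpose as patching in tiling theory [11].

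**Lemma 3.** *Let $P$ be a family of disjoint bi-infinite paths on $\mathbb Z^d\times\mathbb Z$, periodic in every coordinate, that occupies a fraction $\rho'\in(0,1)$ of the vertices. Let $\varepsilon>0$. For large $L$, any $\tau$, and any integer $k'$ with $|k'-\rho'K|\le2$, there are $k'$ disjoint paths on $\mathbb Z_L^d$, from time $1$ to time $\tau+1$, that differ from $P$ on at most $\varepsilon N\tau$ arcs. Here $\mathbb Z_L^d$ is identified with the box $[0,L)^d$.*

*Proof.* A flow is a real function on arcs with zero divergence. View $P$ as a flow with values $0$ and $1$, and let $\bar P$ be its average over all translations. Let $T_b$ denote translation by a period $b$, and let $T_1,\dots,T_{d+1}$ be the basic such translations.

We first show that $P-\bar P=\sum_bT_bw$ for a finitely supported flow $w$. Let $w_0$ be the restriction of $P-\bar P$ to the arcs starting in one period cell. Its divergence has zero periodization, so

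$$\operatorname{div}w_0=\sum_i(T_i-1)g_i$$

with finitely supported $g_i$. The first moment of $\operatorname{div}w_0$ vanishes, since $P$ and $\bar P$ have the same total displacement per cell. The basic periods are linearly independent, so each $g_i$ has total mass zero. The graph is connected, so $g_i=\operatorname{div}w_i$ with $w_i$ finitely supported. Take $w=w_0-\sum_i(T_i-1)w_i$.

Let $\chi(b)\in[0,1]$ be a time-independent, $\delta$-Lipschitz cutoff. It vanishes near and outside the boundary of the box, and equals one beyond a distance $O(1/\delta)$ inside it. Let $u$ be the flow that is constant on all arcs and carries $\rho''$ through each vertex. On the periodic lattice put

$$f=(1-\eta)\Big[\bar P+\sum_b\chi(b)T_bw\Big]+\eta u.$$

A finitely supported flow carries no net flux across a time layer. So $f$ has total flux $k'$ if $(1-\eta)\rho'+\eta\rho''=k'/K$. This defines $\rho''$, which tends to $\rho'$ as $L\to\infty$.

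The bracket equals $\chi P+(1-\chi)\bar P+O(\delta)$, with a constant depending on $w$. For fixed $\eta$ and small $\delta$, therefore, $f$ is nonnegative and carries at most one unit through each vertex. By the integrality of network flows, $f$ is an average of families of $k'$ disjoint paths.

Away from the boundary, $|f-P|\le\eta$. Since $P$ takes the values $0$ and $1$, the mean number of disagreeing arcs is at most $(C\eta+o(1))N\tau$. Take $\eta$ small and choose a family that does no worse than the mean. ∎

*Proof of Theorem 1(a).* **One cell.** Consider the system of side $\ell$ run for a time $\ell^2$, with $\ell$ large. This is a cell of volume $v=\ell^{d+2}$. Write $k_a^\ell$ for its indices. Declare free its last $t_\ell$ time layers and all sites from which an arc crosses its lateral boundary. The number of wires is $O(v/\ell)$.

Close the cell periodically in time, so that every wire ends in it. Let $H$ be the identity minus the matrix of the weights of the remaining arcs, with rows indexed by heads and columns by tails. It is unipotent. For wires $e,e'$, put

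$$G_{ee'}=(H^{-1})_{\text{tail}(e),\,\text{head}(e')}.$$

For a set $S$ of wires, let $\nu(S)$ count those that leave the last time layer. Expanding $\det(1-zM)$ in the wires shows that the coefficients of $\operatorname{Tr}\wedge^kM$ are the numbers $\pm\det G_{SS}$ with $\nu(S)=k$. Let $u_k$ be the logarithm of their largest modulus. Then

$$u_k=U_k^Z+O(v/\ell).\tag{12}$$

One inequality holds because the trace is at most $2^{m\ell^d}$ times the norm. For the other, write $M=M''M'$, where $M''$ comes from the last $t_\ell$ layers. Each coefficient of $\wedge^kM$ is a signed matrix unit times a coefficient of $\wedge^kM'$. By routing, every entry of the latter occurs, up to sign, as a coefficient of the trace.

Choose an odd $k_*$ with $(1+\rho_r)m\ell^d/2\le k_*<m\ell^d$. By (8), Hölder's inequality and the openness of $\Omega$, the event $F_{k_*}<-C_1v$ contributes less than half of $\mathbb E e^{q\cdot F}$ if $C_1$ is large. By (3) and (12), we may thus restrict attention to frozen configurations with $u_{k_*}\ge-Cv$.

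Fix such a configuration, and give the wires auxiliary independent uniform values in $[0,1]$. By Lemma 1, (3) and (12), some choice of these values makes $F_j=u_j+O(v/\ell)$ simultaneously for all $j$ with $u_j$ finite. For this choice, let $\sigma_a$ be the integer part of $\Lambda_{k_a^\ell}$. Since the $\Lambda_i$ decrease, the lower bound on $F_{k_*}$ gives $|\sigma_a|\le C\ell^2$. Concavity of $j\mapsto F_j$ gives

$$u_j\le u_{k_a^\ell}+\sigma_a(j-k_a^\ell)+Cv/\ell\quad\text{for all }j.$$

Multiply by $e^{-\sigma_a}$ the rows of $G$ that are counted by $\nu$. The minors of the resulting matrix are at most $e^{Cv}$. Lemma 2 provides integers $0\le\gamma_{a,e}\le\ell^C$ such that, whenever $|O|=|I|$,

$$\ln|\det G_{OI}|\le u_{k_a^\ell}+\sigma_a[\nu(O)-k_a^\ell]+\gamma_a(I)-\gamma_a(O)+Cv\frac{\ln\ell}\ell.\tag{13}$$

Let $S_a$ be a set of wires attaining $u_{k_a^\ell}$. Call $(S_a,\sigma_a,\gamma_a)_{a\le r}$ the *type* of the configuration, taking the first valid choice in a fixed list. There are only $\exp(Cv\ln\ell/\ell)$ types.

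Let $\omega$ be the product of the transition densities that involve only frozen sites of the cell. By (9), (12) and the pigeonhole principle, one type $\theta$ satisfies

$$\int_{\text{type }\theta}\omega\,\exp\Big(\sum_aq_au_{k_a^\ell}\Big)d\mu\ \ge\ \exp\Big(v\psi_{\ell,\ell^2}-Cv\frac{\ln\ell}\ell\Big).\tag{14}$$

**Many cells.** Since $\det G_{S_aS_a}\ne0$, there is a periodic family $P_a$ of disjoint paths whose wires are $S_a$. Its density is $\rho'_a=k_a^\ell/m\ell^d$, so that $0<\rho_a'-\rho_a\le C/\ell$.

Now fix $\ell$ and $\varepsilon$, take $L$ large, and let $\tau$ be a large multiple of $\ell^2$. Let $k_a'$ be the least odd integer exceeding $\rho_a'K$. Then $0\le k_a'-k_a\le CN/\ell$. Apply Lemma 3 to each $P_a$ and $k_a'$.

Fill the space-time box with as many cells as fit. Call a cell *good* if it is not adjacent to the boundary and if, for every $a$, the new paths agree with $P_a$ on all arcs touching it. We can arrange that good cells cover all but a fraction $\varepsilon$ of the box.

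In each good cell $b$, freeze a configuration of type $\theta$, with data $G^b$ and $u^b$. All other sites form the free set $Z$, so $|Z|\le(C/\ell+\varepsilon)N\tau$.

Every nonzero coefficient of a minor of $M$ has the form

$$\pm\prod_{b\text{ good}}\det G^b_{O_bI_b},\tag{15}$$

where $O_b$ and $I_b$ are the wires of the monomial that start and end in $b$, labelled periodically. Indeed, by Jacobi's identity a minor of $M$ is, up to sign, a minor of the identity minus the matrix of all arcs. Extracting a coefficient deletes the rows and columns of the chosen wires and sets the other wires to zero. What remains is block diagonal. Jacobi's identity in each block gives (15).

For an upper bound on $F_{k_a}$, insert (13) into (15). A wire with both ends in good cells contributes its $\gamma$ once with each sign. The $\gamma$ terms therefore add up to at most $C_\ell\varepsilon N\tau$, where $C_\ell$ may depend on $\ell$. Exactly $k_a$ paths cross each time layer, so

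$$\sum_b[\nu(O_b)-k_a^\ell]=\frac{\tau}{\ell^2}\,[k_a-\rho_a'K+O(\varepsilon N)].$$

As $|\sigma_a|\le C\ell^2$, the $\sigma$ terms add up to $O((1/\ell+\varepsilon)N\tau)$. This bounds $U_{k_a}^Z$, and hence $F_{k_a}$ by (3).

For a lower bound, use the monomial of the paths supplied by Lemma 3. It has $O_b=I_b=S_a$ in every good cell, so $U^Z_{k_a'}\ge\sum_bu^b_{k_a^\ell}$. Also, $F_{k_a}\ge F_{k_a'}-C\tau(k_a'-k_a)$. With (9), the two bounds give

$$\Big|\int F_{k_a}\,d\mu^Z-\sum_bu^b_{k_a^\ell}\Big|\le N\tau\Big(C\frac{\ln\ell}\ell+C_\ell\varepsilon\Big).\tag{16}$$

The density of the trajectory is at least $e^{-C|Z|}\prod_b\omega_b$. Apply Jensen's inequality in the free states and use (16). Then integrate over the frozen states, cell by cell, using (14). The result is

$$\psi_{L,\tau}\ge\psi_{\ell,\ell^2}-C\frac{\ln\ell}\ell-C_\ell\varepsilon.$$

Let $\tau\to\infty$, then $L\to\infty$, then $\varepsilon\to0$. By the first bound in (6),

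$$\liminf_L\psi_L\ge\psi_\ell-C(\ln\ell)/\ell.$$

Taking the upper limit in $\ell$ proves convergence, and the same inequality is the second bound in (6). ∎

*Proof of Theorem 1(b).* The upper bound follows from the exponential Chebyshev inequality. Exponential tightness holds because $0$ is interior to $\Omega$.

For the lower bound, let $\tau_i/\tau\to\theta_i>0$ in (11). Then

$$\frac1{N\tau}\ln\mathbb E\,e^{q^{(0)}\cdot F+\sum_iq^{(i)}\cdot F^{(i)}}\longrightarrow\sum_i\theta_i\,\psi(q^{(0)}+q^{(i)}).\tag{17}$$

A subgradient $y$ of $\psi$ at $q$ lies in the closed convex hull of the limits of gradients at points tending to $q$ [12, Theorem 25.6]. We can therefore choose weights $\theta_i$, and points of differentiability $q^{(i)}$ arbitrarily close to $q$, such that $y'=\sum_i\theta_i\nabla\psi(q^{(i)})$ is arbitrarily close to $y$.

Tilt the law by $\exp\sum_iq^{(i)}\cdot F^{(i)}$. The right side of (17) is differentiable in all its arguments at $q^{(0)}=0$. Under the tilted law, Chebyshev's inequality then gives $Y\to y'$ and $F^{(i)}/N\tau\to\theta_i\nabla\psi(q^{(i)})$ in probability. Undoing the tilt, any neighbourhood of $y'$ has a probability whose decay rate is at most

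$$\sum_i\theta_i\big[q^{(i)}\cdot\nabla\psi(q^{(i)})-\psi(q^{(i)})\big].$$

This is arbitrarily close to $q\cdot y-\psi(q)=s(y)$, which proves (7).

If $\Omega=\mathbb R^r$, the subgradients cover the relative interior of the domain of $s$. Convexity extends the lower bound to the whole domain. ∎

***Model analysis –*** We first consider *random band matrices*. Let all entries of the $A_j$ be independent and identically distributed, with a bounded density of compact support. Take the local state to be the collection of these entries, so that $\pi=1$. Lemma 1 gives (4) for every $k$, with $\alpha=1$.

Some restriction on negative $q$ is unavoidable here. Suppose that the density is bounded below near zero. All entries at a given time are smaller than $\varepsilon$ with probability at least $(c\varepsilon)^{m^2|R|N}$, and then $\|\wedge^kM\|=O(\varepsilon^k)$. For $r=1$, the expectation in (5) is thus infinite when $q<-m|R|/\rho_1$.

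Next we consider *noisy coupled maps*,

$$x_n(t+1)=\sum_{j\in R}f_j(x_{n-j}(t))+\xi_n(t),\qquad x_n\in\mathbb T^m.\tag{18}$$

The $f_j$ are analytic. The $\xi_n(t)$ are independent, with a common density bounded above and below, such as a wrapped Gaussian of arbitrarily small variance. Then (A1) holds, and $A_j=Df_j$.

Stack the $A_j(x)$ into one $m|R|\times m$ matrix, and let $\varphi_i(x)$ be its minors of orders $0,\dots,m$. Call the lattice *nondegenerate* if these functions are linearly independent. For $m=1$, this says that $1$ and the $f_j'$ are linearly independent.

*Every nondegenerate lattice satisfies (4) for all $k$, with some $\alpha>0$.* By Laplace expansion, $\wedge^kM$ has the form required in Lemma 1. Distinct minors share no monomial, so its largest coefficient has norm $e^{U_k^Z}$. It remains to check (10).

The order of vanishing of $\varphi=\sum c_i\varphi_i$, with $\max|c_i|=1$, is bounded by some $n_0$. Otherwise compactness would give a nonzero analytic function vanishing to infinite order. Now cover the compact set of pairs $(c,x)$ by finitely many neighbourhoods, on each of which some directional derivative of order at most $n_0$ is bounded away from zero. The one-dimensional van der Corput sublevel estimate gives $\mu(|\varphi|<\varepsilon)\le C\varepsilon^{1/n_0}$. Thus (10) holds for $\beta<1/n_0$.

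Nondegeneracy is open and dense. It means that $\det[\varphi_i(x_l)]\ne0$ for some points $x_l$, which is an open condition in $C^1$. For density, recall that the minors of a matrix are linearly independent polynomials. Choose matrices $B_l$ whose vectors of minors form a basis, and a trigonometric polynomial $g$ with $D(f+g)(x_l)=B_l$ at distinct points $x_l$. For $f+\varepsilon g$, the determinant is a polynomial in $\varepsilon$ that does not vanish at $1$. It therefore has finitely many zeros.

The symplectic chain of [2] has the form (18) in the variables $(\theta_n-\theta_{n-1},p_n)$. Theorem 1 applies to it, at any nonlinearity, after an arbitrarily small nonsymplectic perturbation and the addition of arbitrarily weak noise.

Finally, we turn to *deterministic chains*. Let $h\in C[0,1]$ be the linear interpolation of $h(k/N)=F_k/N\tau$. Its slope is the FTLE spectrum.

**Theorem 2.** *Take $d=m=1$, $R=\{-1,0,1\}$ and $\xi=0$ in (18), with uniformly distributed initial data. Let the $f_j$ be $C^2$ circle maps with*

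$$f_{\pm1}'>0,\qquad f_0'-f_1'-f_{-1}'>1.$$

*As $N\to\infty$ with $\tau/N\to\infty$, the limit $\psi(q)$ exists for all $q$. The profile $h$ satisfies the full large deviation principle in $C[0,1]$, with speed $N\tau$ and the convex good rate function*

$$s(h)=\sup_{r,\,\rho,\,q}\Big[\sum_aq_ah(\rho_a)-\psi(q)\Big].\tag{19}$$

*Proof.* We first show that (4) holds with $\alpha=\infty$, using the classical positivity of tridiagonal minors [13]. Let $k<N$ be odd. Two disjoint paths can cross only by exchanging adjacent positions. Replace each exchange by two stationary steps, and group the terms of a minor by the resulting noncrossing family.

The weight of a group is a product of off-diagonal entries and of principal minors of the $J(t)$, one minor for each maximal run of adjacent stationary paths. Its sign is that of a cyclic shift of $k$ objects, which is positive for odd $k$.

Each run matrix is diagonally dominant by columns. So its determinant is positive and its inverse has $\ell^1$ norm at most one. By Jacobi's identity, the coefficient of a monomial in its free columns is its determinant times a minor of the inverse, up to sign. That minor has modulus at most one.

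Since the off-diagonal entries are bounded below, each coefficient of a group is at most $e^{C|Z|}$ times the weight of the group. Summing over groups gives $U_k^Z\le F_k+C|Z|$, which implies (4) for every $\beta$.

The logarithmic derivative of each group weight with respect to any entry is also bounded. Hence, for any two arrays of states,

$$|F_k(x)-F_k(\tilde x)|\le C\sum_{n,t}|x_n(t)-\tilde x_n(t)|.\tag{20}$$

The same holds for $\ln\det M$, because $J^{-1}$ has bounded entries.

Now add noise with values in $[-\frac12,\frac12)$ and a density bounded above and below. Theorem 1 applies, and uniform initial data change expectations only by a factor $\kappa^{\pm N}$.

Let $\Phi$ be the lift of the noiseless map to $\mathbb R^N$. It is a diffeomorphism that expands $\ell^1$ distances by a factor at least $1+c$. Given a lifted noisy orbit $x$, let $\tilde x$ be the noiseless orbit with the same position at time $\tau+1$. Iterating backwards gives

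$$\sum_t\|x(t)-\tilde x(t)\|_1\le c^{-1}\sum_{n,t}|\xi_n(t)|.$$

For fixed noise, $x(1)\mapsto\tilde x(1)$ commutes with integer translations, so it is a diffeomorphism of the torus. Its Jacobian is $\det M(x)/\det M(\tilde x)$.

Change variables and use (20). The ratio of the noisy and noiseless expectations in (5), or in (17), lies between $(\mathbb Ee^{-C|\xi|})^{N\tau}$ and $(\mathbb Ee^{C|\xi|})^{N\tau}$, with $C$ independent of the noise law. As that law concentrates at zero, the normalized logarithms converge uniformly in $N$ and $\tau$.

Thus $\psi$ exists and (17) holds without noise. The proof of Theorem 1(b) then gives the full principle for every vector $(h(\rho_a))_a$.

Lastly, $|\Lambda_i|\le C\tau$, so $h$ lies in a fixed compact set of Lipschitz functions. On this set, pointwise and uniform convergence coincide. The Dawson–Gärtner theorem [14, Theorem 4.6.1] lifts the finite-dimensional principles to it, with the supremum of their rates as rate function. This is (19). ∎

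As an example, take

$$x_n(t+1)=5x_n+x_{n-1}+x_{n+1}+\frac{\epsilon}{2\pi}\sin2\pi x_n\pmod 1,\qquad0<\epsilon<2,$$

and put $H_\epsilon=\int_0^1\ln(5+\epsilon+2\cos2\pi u)\,du$. The mean of $\det M$ is the degree of the iterated map, $e^{N\tau(H_0+o(1))}$. So the event $h(1)\ge H_0+\eta$ has probability at most $e^{-N\tau(\eta-o(1))}$.

On the other hand, the orbits that stay near the origin have measure at least $e^{-CN\tau}$ and have $h(1)$ close to $H_\epsilon>H_0$. The rate $s$ therefore takes finite positive values, and $N\tau$ is the exact speed.

***Discussion –*** We now return to the Gaussian regime. Let $D_{ij}=\operatorname{Cov}(\Lambda_i,\Lambda_j)/\tau$. The bounds below hold for every $\tau$, and hence for the limiting diffusion matrix.

Let $\delta_j$ be the largest total variation distance between two transition laws whose conditions differ only in the neighbour $j$. Dobrushin's condition is $\sum_j\delta_j<1$. It is trivial for random band matrices. For (18) with a Lipschitz noise density, it holds at any noise level if the $f_j$ with $j\ne0$ are small enough, since $\delta_0\le1-1/\kappa$.

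For $g\in\mathbb R^K$, write $|g|_{\rm v}=\sum_i|g_i-g_{i+1}|$, with $g_{K+1}=0$.

**Theorem 3.** *(a) Consider random band matrices, or a nondegenerate lattice (18) satisfying Dobrushin's condition. Then*

$$g^{\mathsf T}\mathbf Dg\le CN|g|_{\rm v}^2.$$

*The rate $s$ has a unique zero $\bar y$, and $s(y)\ge c\min(|y-\bar y|^2,|y-\bar y|)$.*

*(b) For random band matrices whose entry density has a Lipschitz square root,*

$$g^{\mathsf T}\mathbf Dg\ge\frac cN\Big(\sum_ig_i\Big)^2.$$

*Proof.* (a) Fix $\beta<\alpha$, and reveal the states one at a time in chronological order. Condition on those preceding a site $z$, and put

$$\Delta=\sup_Z\,(U_k^Z-F_k-C_1|Z|)_+.$$

Here $Z$ runs over the sets that are connected through arcs, contain $z$, and contain no earlier site. Given the other states, those in $Z$ have density at most $e^{C|Z|}$. There are at most $C^j$ such sets of size $j$. By (4), the conditional mean of $e^{\beta\Delta}$ is at most $2$ if $C_1$ is large.

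Take two values of $x_z$, and couple their continuations $x$ and $x'$ optimally, site by site. The disagreement set, with $z$ added, is connected and has mean size at most $(1-\sum_j\delta_j)^{-1}$. For this set $Z$, the two configurations have the same $U_k^Z$. By (3),

$$|F_k(x)-F_k(x')|\le C|Z|+\Delta(x)+\Delta(x').$$

By Jensen's inequality, the martingale increments of $F_k$ therefore have a uniformly bounded conditional exponential moment. Multiplying their generating functions gives $\ln\mathbb Ee^{q(F_k-\mathbb EF_k)}\le Cq^2N\tau$ for $|q|\le c$.

Put $X=\sum_ig_i\Lambda_i=\sum_k(g_k-g_{k+1})F_k$. Hölder's inequality yields

$$\ln\mathbb E\,e^{X-\mathbb EX}\le C|g|_{\rm v}^2N\tau\qquad(|g|_{\rm v}\le c).$$

The second-order term is the bound on $\mathbf D$. The inequality also gives $0\le\psi(q)-q\cdot\bar y\le C|q|^2$ near zero, where $\bar y$ is any limit point of $\mathbb EY$. The statements about $s$ follow by Legendre transformation.

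(b) Multiplying every entry by $e^\theta$ adds $\theta\tau$ to every $\Lambda_i$. For small $\theta$, the Hellinger affinity of the original and rescaled laws is at least $e^{-C\theta^2N\tau}$. By the Cauchy–Schwarz inequality,

$$e^{-2C\theta^2N\tau}\le\mathbb Ee^{X}\;\mathbb Ee^{-X}\;e^{-\theta\tau\sum_ig_i}.$$

For small $g$, optimizing in $\theta$ gives

$$\ln\mathbb Ee^X+\ln\mathbb Ee^{-X}\ge\frac{c\tau}{N}\Big(\sum_ig_i\Big)^2.\tag{21}$$

The second-order term is the claim. ∎

For the matrices in (b), Eq. (21) implies $\psi(q)+\psi(-q)\ge c(\sum_aq_a\rho_a)^2$ for small $q$. So $\psi$ is not affine, and Eq. (7) covers atypical spectra with $0<s<\infty$. The two parts of Theorem 3 also show that $\operatorname{Var}F_{k_a}$ is exactly of order $N\tau$.

Taking $g=(1,\dots,1)$ in (b) shows that the leading eigenvalue of $\mathbf D$ stays bounded away from zero. A nondecaying eigenvalue was observed numerically in [2] and left unexplained. Within the Gaussian approximation, extensivity requires it. If all eigenvalues were $O(1/N)$, a finite shift of a finite fraction of the FTLEs would have a cost $S$ of order at least $N^2$, rather than $N$.

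***Conclusions –*** We have proved that $S/N$ converges for random band matrices, for generic noisy coupled maps and for a class of deterministic chains. The limit is the Legendre transform of the generalized Lyapunov exponents per site. It describes finite deformations of the spectrum, which lie outside the Gaussian regime studied in [2].

Three questions are not settled here. When the Jacobian has entries of both signs, the matching lower bound (7) is proved only for spectra reached by parameters in $\Omega$. The three noiseless models simulated in [2] are not covered as they stand. Finally, our results concern bands containing a finite fraction of the exponents, so they do not determine the scaling of an individual $D_{ii}$ discussed in [2,3].
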